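\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Invariants of $G_2$ and $Spin(7)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Zubkov and Shestakov that, over an infinite field of odd characteristic, the invariants of $Spin(7)$ and $G_2$ on several copies of the octonions are generated in degrees at most $4$. The proof is an induction on highest weight vectors. It uses neither good filtrations nor the case of characteristic zero.
\end{abstract}

\maketitle

\section*{Introduction}

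In characteristic zero, generators for the invariants of $G_2$ and $Spin(7)$ on several copies of the octonions were found by Schwarz \cite{schw}, and Howe \cite{howe} gave a second proof. Zubkov and Shestakov \cite{zs} showed that the same invariants, of degree at most $4$, generate over every infinite field of odd characteristic. Their argument relies on modules with good filtration, saturated subgroups, triality, orthogonal invariants of exterior algebras, and dimensions known from characteristic zero. We know of no other proof in positive characteristic.

Here we prove their theorem directly (see Theorem \ref{main}, Corollary \ref{G2} and Remark \ref{field}). Apart from the basic identities of the octonions and the root data of $Spin(7)$, we need only two textbook facts about weights. The idea is to describe all highest weight vectors, and not only the invariants, because this stronger statement can be proved by dividing out one coordinate at a time.

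The first two sections fix the notation for the octonions and for the group $Spin(7)$. The material there is classical.

In the third section, we define invariants and highest weight vectors given by octonion words. We show that, on a suitable subspace, multiplication by a coordinate can be imitated by substituting words for variables. The eight substitutions are an octonionic form of the diagrams which Westbury \cite{west} attached to the weights of the spin representation in his work on invariant tensors over $\mathbb{Q}(q)$. They are analogues of the elementary light ladders of Elias \cite{elias}, which Bodish \cite{bodish} used for tilting modules in type $C_2$. These papers concern tensor products rather than polynomial functions, and we use none of their results.

In the fourth section, we prove that every highest weight vector is given by words. The induction runs over the Schubert varieties of the quadric of null octonions, a device taken from standard monomial theory \cite{sesh}. As in \cite{zs}, the invariants of $G_2$ are then obtained by setting one variable equal to $1$. Up to this point the characteristic is arbitrary, so we also obtain generators in characteristic two (Remark \ref{two}).

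In the fifth section, a sign argument shows that words give no new generators beyond degree $4$ when $2$ is invertible.

\section{Octonions}

Until Remark \ref{field}, the field $F$ is algebraically closed. As in \cite{zs}, we realize the octonion algebra $\OO$ by Zorn matrices, with $\alpha,\beta\in F$, $\uu,\vv\in F^3$ and
\[
\begin{pmatrix}\alpha&\uu\\ \vv&\beta\end{pmatrix}
\begin{pmatrix}\alpha'&\uu'\\ \vv'&\beta'\end{pmatrix}=
\begin{pmatrix}\alpha\alpha'+\uu\cdot\vv'&\alpha\uu'+\beta'\uu-\vv\times\vv'\\
\alpha'\vv+\beta\vv'+\uu\times\uu'&\beta\beta'+\vv\cdot\uu'\end{pmatrix}.
\]
The trace is $t(a)=\alpha+\beta$, the conjugate is $\bar a=t(a)-a$, and the norm $n(a)=\alpha\beta-\uu\cdot\vv$ is multiplicative. Its polar form $q(a,b)=t(a\bar b)$ is non-degenerate, and $q(a,a)=2n(a)$. We use the following identities (see \cite{sv}, Chapter 1):
\begin{gather}
\bar a(az)=n(a)z=(za)\bar a,\label{alt}\\
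q(az,w)=q(z,\bar aw),\qquad q(za,w)=q(z,w\bar a),\label{adj}\\
a(x(az))=(axa)z.\label{mouf}
\end{gather}
Put $\OO_0=\{a\mid t(a)=0\}$ and $\OO_1=\{a\mid n(a)=1\}$. The group $G=Aut(\OO)$ is the simple algebraic group of type $G_2$. It preserves $t$ and $n$.

Let $e_1,e_2$ be the diagonal idempotents, and let $\uu_i$ and $\vv_i$ be the unit vectors in the upper right and the lower left corner. We order this basis as
\[
(b_1,\ldots,b_8)=(e_1,\vv_3,\vv_2,\uu_1,\vv_1,\uu_2,\uu_3,e_2).
\]
For $z=\sum_j\zeta_jb_j$ we have $n(z)=\zeta_1\zeta_8-\zeta_2\zeta_7-\zeta_3\zeta_6-\zeta_4\zeta_5$ and
\begin{equation}\label{products}
\begin{aligned}
z\bar b_1&=\zeta_4\uu_1+\zeta_6\uu_2+\zeta_7\uu_3+\zeta_8e_2,&\qquad q(b_1,z)&=\zeta_8,\\
z\bar b_2&=\zeta_3\uu_1-\zeta_5\uu_2-\zeta_7e_1-\zeta_8\vv_3,&q(b_2,z)&=-\zeta_7,\\
\uu_1z&=\zeta_5b_1+\zeta_6b_2-\zeta_7b_3+\zeta_8b_4.
\end{aligned}
\end{equation}

The \emph{generic octonions} $z_1,\ldots,z_m$ are the projections $\OO^m\to\OO$, and $x_1,\ldots,x_m$ are their restrictions to $\OO_0^m$. Groups act diagonally on $\OO^m$, and on functions by $(gf)(v)=f(g^{-1}v)$.

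\section{The group $Spin(7)$}

Let $L_a$ be left multiplication by $a$. If $a\in\OO_0$, then $L_a^2=-n(a)$ by \eqref{alt}. So $\OO$ is an $8$-dimensional module over the Clifford algebra of $(\OO_0,-n)$, and the group
\[
K=\langle L_aL_b\mid a,b\in\OO_0,\ n(a)n(b)=1\rangle
\]
is $Spin(7)$ in its spin representation. It is simply connected of type $B_3$, and it preserves $n$ and $q$. This is the copy of $Spin(7)$ used in \cite{zs}, since the generator $z\mapsto x^{-1}zx^{-2}$ given there equals $L_x$ for $x\in\OO_0\cap\OO_1$.

\begin{lm}\label{hat}
There is a rational representation $g\mapsto\hat g$ of $K$ on the space $\OO$ such that
\[
g(xz)=\hat g(x)g(z),\qquad \hat g(x\bar y)=g(x)\overline{g(y)}\qquad(x,y,z\in\OO).
\]
\end{lm}
\begin{proof}
If $a\in\OO_0$ and $n(a)\neq0$, then $a^{-1}=-a/n(a)$, and \eqref{mouf} gives
\[
a(xz)=(axa)(a^{-1}z)=(axa^{-1})(az).
\]
Hence every $g\in K$ has a linear companion $\hat g$ satisfying the first equation. Applied to the product $(x\bar y)y$, that equation reads $n(y)g(x)=\hat g(x\bar y)g(y)$. Multiplying on the right by $\overline{g(y)}$, we get the second equation for $n(y)\neq0$, and so for all $y$. In particular $\hat g(x)=g(x)\overline{g(1)}$, so $\hat g$ is unique and depends polynomially on $g$.
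\end{proof}

We write $\hat\OO$ for the space $\OO$ with this second action.

\begin{lm}\label{sphere}
The group $K$ is transitive on $\OO_1$, and the stabilizer of $1$ is contained in $G$. On some non-empty open set $\Omega\subseteq\OO_1$ there is a morphism $c\mapsto g_c\in K$ such that $g_c(1)=c$.
\end{lm}
\begin{proof}
If $g(1)=1$, then $\hat g=g$, so $g\in G$. Let $c\in\OO_1$. The subspace $\{1,c\}^{\perp}$ has dimension greater than $4$, so it contains an element $a$ with $n(a)\neq0$. Both $a$ and $b=ca^{-1}$ are traceless, and $n(a)n(b)=1$. Thus $g_c=L_bL_a$ lies in $K$ and sends $1$ to $c$. By \eqref{adj}, the element $ce_1-e_1c$ always lies in $\{1,c\}^\perp$. We can take it as $a$ on the open set where its norm is non-zero, and this set contains $\uu_1-\vv_1$.
\end{proof}

For $s\in F^*$ and $1\leq i\leq3$, the element $d_i(s)=L_{s\uu_i+s^{-1}\vv_i}L_{\uu_i+\vv_i}$ multiplies $e_1$, $\uu_i$ and the $\vv_k$ with $k\neq i$ by $s$, and the other four basis vectors by $s^{-1}$. These elements generate a maximal torus $T$ of $K$. Define $\epsilon_i$ by $\epsilon_i(d_k(s))=s^{2\delta_{ik}}$. The positive roots are $\epsilon_i$ and $\epsilon_i\pm\epsilon_k$ for $i<k$. The simple roots and the fundamental weights are
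\begin{gather*}
\alpha_1=\epsilon_1-\epsilon_2,\qquad\alpha_2=\epsilon_2-\epsilon_3,\qquad\alpha_3=\epsilon_3,\\
\lambda_1=\epsilon_1,\qquad\lambda_2=\epsilon_1+\epsilon_2,\qquad\lambda_3=\tfrac12(\epsilon_1+\epsilon_2+\epsilon_3).
\end{gather*}
The vector $b_j\in\OO$ has weight $\mu_j=\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)$, with the signs in lexicographic order:
\[
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
\mu_j&{+}{+}{+}&{+}{+}{-}&{+}{-}{+}&{+}{-}{-}&{-}{+}{+}&{-}{+}{-}&{-}{-}{+}&{-}{-}{-}
\end{array}
\]
In $\hat\OO$, the vectors $\uu_i$, $\vv_i$ and $e_1,e_2$ have weights $\epsilon_i$, $-\epsilon_i$ and $0$.

Let $U$ be generated by the root subgroups $U_\alpha$ with $\alpha>0$, and let $K_i$ be generated by $T$ and $U_{\pm\alpha_i}$. We need two standard facts on rational modules (see \cite{hum}, 27.2 and 31.2).
\begin{itemize}
\item[(W1)] If $v$ has weight $\mu$ and $g\in U_\alpha$, then $gv-v$ is a sum of vectors of weights $\mu+k\alpha$ with $k\geq1$.
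\item[(W2)] If a $K_i$-module contains a non-zero $U_{\alpha_i}$-invariant vector of weight $\nu$, then $\langle\nu,\alpha_i^\vee\rangle\geq0$.
\end{itemize}

Call a set $J$ \emph{admissible} if it is $\{1,\ldots,j\}$ for some $0\leq j\leq8$, or $\{1,2,3,5\}$. Let $\OO_J$ be the span of the $b_k$ with $k\in J$, and put
\[
A_J=F[\zeta_k\mid k\in J]/(n|_{\OO_J}).
\]
By (W1), the group $U$ is upper unitriangular in the basis $b_1,\ldots,b_8$. Since $\mu_4-\mu_5$ is not a multiple of a root, $U$ also preserves $\OO_{\{1,2,3,5\}}$. Hence $TU$ acts on every $\OO_J$ and every $A_J$. Define $J'=\{1,2,3,5\}$ if $J=\{1,2,3,4,5\}$, and $J'=J$ otherwise.

\begin{lm}\label{flag}
Let $J$ be a non-empty admissible set and $j=\max J$.
\begin{enumerate}
\item The element $\zeta_j\in A_J$ is $U$-invariant of weight $-\mu_j$, and the sequence
\[
0\to A_{J'}\stackrel{\zeta_j}{\longrightarrow}A_J\to A_{J\setminus\{j\}}\to0
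\]
is exact.
\item If $\langle\mu_j,\alpha_i^\vee\rangle<0$, then $\OO_{J'}$ is stable under $K_i$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The invariance follows from unitriangularity. If $J=\{1,\ldots,5\}$, then $A_J=F[\zeta_1,\ldots,\zeta_5]/(\zeta_4\zeta_5)$, and the annihilator of $\zeta_5$ is $(\zeta_4)$. In all other cases $n|_{\OO_J}$ is zero or irreducible, so $A_J$ is a domain.

(2) Two weights $\mu_k,\mu_l$ differ by a non-zero multiple of $\alpha_i$ exactly for the following pairs $\{k,l\}$:
\[
\alpha_1:\ \{3,5\},\{4,6\};\qquad\alpha_2:\ \{2,3\},\{6,7\};\qquad\alpha_3:\ \{1,2\},\{3,4\},\{5,6\},\{7,8\}.
\]
The hypothesis says that $j$ is the larger member of an $\alpha_i$-pair. By (W1), it suffices to see that $J'$ splits no $\alpha_i$-pair. For $i=2,3$ we have $J'=\{1,\ldots,j\}$, and the pairs are disjoint and consist of consecutive numbers. For $i=1$ the set $J'$ is $\{1,2,3,5\}$ or $\{1,\ldots,6\}$.
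\end{proof}

\section{Words}

We use \emph{spinor variables}, with values in $\OO$, and \emph{vector variables}, with values in $\hat\OO$. The $z_i$ are spinor variables. Spinor words and vector words are defined recursively. A variable is a word of its own kind. If $w,w'$ are spinor words and $a$ is a vector word, then $w\bar w'$ is a vector word and $aw$ is a spinor word.

A \emph{word invariant} is a polynomial in the functions $n(w)$ and $q(w,w')$, where $w,w'$ are spinor words. It is $K$-invariant by Lemma \ref{hat}. Its homogeneous components with respect to any variable are word invariants. So is the result of replacing its variables by words of the same kind.

Put
\[
\begin{array}{lll}
W_1=\hat\OO,\qquad&W_2=\OO\otimes\OO,&W_3=\OO,\\
h_1=\uu_1,&h_2=b_1\otimes b_2-b_2\otimes b_1,\qquad&h_3=b_1.
\end{array}
\]
By (W1), the vector $h_i\in W_i$ is $U$-invariant of weight $\lambda_i$. For a dominant weight $\lambda=c_1\lambda_1+c_2\lambda_2+c_3\lambda_3$, let
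\[
W_\lambda=W_1^{\otimes c_1}\otimes W_2^{\otimes c_2}\otimes W_3^{\otimes c_3},\qquad
h_\lambda=h_1^{\otimes c_1}\otimes h_2^{\otimes c_2}\otimes h_3^{\otimes c_3}.
\]
Reordering the factors, we identify $W_{\kappa+\tau}$ with $W_\kappa\otimes W_\tau$ and $h_{\kappa+\tau}$ with $h_\kappa\otimes h_\tau$.

Attach an auxiliary spinor or vector variable to each factor $\OO$ or $\hat\OO$ of $W_\lambda$. Let $\Phi$ be a word invariant in these variables and $z_1,\ldots,z_m$ which is linear in every auxiliary variable. It defines a $K$-homomorphism $\Phi:W_\lambda\to F[\OO^m]$. Let $C_\lambda(m)$ be the space of all the polynomials $\Phi(h_\lambda)$. Its elements are $U$-invariant of weight $\lambda$, and it is graded by the degree in each $z_i$. Note that $C_0(m)$ is the algebra of word invariants in $z_1,\ldots,z_m$.

\begin{lm}\label{ladder}
Let $z=z_m=\sum_k\zeta_kb_k$, and suppose that $\lambda$ and $\nu=\lambda+\mu_j$ are dominant. For every $f\in C_\nu(m)$ there is $f'\in C_\lambda(m)$ such that $f'=\zeta_jf$ whenever $\zeta_{j+1}=\ldots=\zeta_8=0$.
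\end{lm}
\begin{proof}
The table below writes $\mu_j$ as $\tau-\sigma$ and defines a linear map $\theta:W_\sigma\to W_\tau$ depending on $z$. Here $a\in\hat\OO$ and $y,y'\in\OO$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|rcl}
j&\sigma&\tau&&\theta&\\ \hline
1&0&\lambda_3&1&\mapsto&z\\
2&\lambda_3&\lambda_2&y&\mapsto&y\otimes z-z\otimes y\\
3&\lambda_2&\lambda_1+\lambda_3&y\otimes y'&\mapsto&z\overline{y'}\otimes y\\
4&\lambda_3&\lambda_1&y&\mapsto&z\bar y\\
5&\lambda_1&\lambda_3&a&\mapsto&az\\
6&\lambda_1+\lambda_3&\lambda_2&a\otimes y&\mapsto&y\otimes az-az\otimes y\\
7&\lambda_2&\lambda_3&y\otimes y'&\mapsto&-q(y',z)y\\
8&\lambda_3&0&y&\mapsto&q(y,z)
\end{array}
\]
In each row, formulas \eqref{products} show that
\[
\theta(h_\sigma)=\zeta_jh_\tau\quad\text{if }\zeta_{j+1}=\ldots=\zeta_8=0.
\]
For instance, in row 3 we get $z\bar b_2\otimes b_1-z\bar b_1\otimes b_2=\zeta_3\uu_1\otimes b_1$. In row 6 we have $\uu_1z=\zeta_5b_1+\zeta_6b_2$, so $b_1\otimes\uu_1z-\uu_1z\otimes b_1=\zeta_6h_2$.

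No fundamental weight occurs in both $\sigma$ and $\tau$, so $\kappa=\lambda-\sigma=\nu-\tau$ is dominant. Write $f=\Phi(h_\kappa\otimes h_\tau)$, and define
\[
\Psi(v\otimes v')=\Phi(v\otimes\theta(v'))\qquad(v\in W_\kappa,\ v'\in W_\sigma).
\]
The function $\Psi$ is obtained from $\Phi$ by substituting words, taking differences, and multiplying by word invariants. So it is a word invariant, and it is linear in its auxiliary variables. Take $f'=\Psi(h_\kappa\otimes h_\sigma)$.
\end{proof}

\section{The first reduction}

\begin{pr}\label{key}
Let $m\geq0$. The following hold for every dominant weight $\lambda$.
\begin{itemize}
\item[$(a_m)$] Every $U$-invariant of weight $\lambda$ in $F[\OO^m]$ lies in $C_\lambda(m)$.
\item[$(b_m)$] For every admissible $J$, every $U$-invariant of weight $\lambda$ in $F[\OO^m]\otimes A_J$ is the image of an element of $C_\lambda(m+1)$.
\end{itemize}
\end{pr}
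\begin{proof}
Statement $(a_0)$ is trivial. We prove $(a_m)\Rightarrow(b_m)\Rightarrow(a_{m+1})$. Put $M=F[\OO^m]$ and $z=z_{m+1}$. In both steps it suffices to treat an element $f$ which is homogeneous in $z$, say of degree $d$. If such an $f$ is the image of an element of $C_\lambda(m+1)$, then that element can also be chosen homogeneous of degree $d$.

Assume $(a_m)$, and let $f\in M\otimes A_J$ be $U$-invariant of weight $\lambda$. We use induction on $d+|J|$, for all dominant $\lambda$ at once. If $J$ is empty, then $A_J=F$ and $(a_m)$ applies. Otherwise let $j=\max J$. By induction, the image of $f$ in $M\otimes A_{J\setminus\{j\}}$ comes from $C_\lambda(m+1)$. After a subtraction we may assume that this image is zero. By Lemma \ref{flag}(1),
\[
f=\zeta_jf_1,\qquad f_1\in M\otimes A_{J'},
\]
where $f_1$ is $U$-invariant of weight $\nu=\lambda+\mu_j$ and has degree $d-1$. We may assume that $f_1\neq0$.

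The weight $\nu$ is dominant. Indeed, if $\langle\mu_j,\alpha_i^\vee\rangle\geq0$, then $\langle\nu,\alpha_i^\vee\rangle\geq0$ because $\lambda$ is dominant. If $\langle\mu_j,\alpha_i^\vee\rangle<0$, then $K_i$ acts on $M\otimes A_{J'}$ by Lemma \ref{flag}(2), and (W2) gives the same inequality.

By induction, $f_1$ is therefore the image of an element of $C_\nu(m+1)$. Lemma \ref{ladder} turns that element into an element of $C_\lambda(m+1)$ whose image in $M\otimes A_J$ is $\zeta_jf_1=f$. This proves $(b_m)$.

Now let $f\in F[\OO^{m+1}]$ be $U$-invariant of weight $\lambda$. By $(b_m)$ with $J=\{1,\ldots,8\}$, we have $f=f'+n(z)f''$, where $f'\in C_\lambda(m+1)$ and $f''$ has degree $d-2$. The polynomial $f''$ is again $U$-invariant of weight $\lambda$, and multiplication by $n(z)$ preserves $C_\lambda(m+1)$. Induction on $d$ gives $(a_{m+1})$.
\end{proof}

\begin{cor}\label{words}
Every element of $F[\OO^m]^K$ is a word invariant. Every element of $F[\OO^m]^G$ has the form $\Phi(z_1,\ldots,z_m,1)$, where $\Phi$ is a word invariant in $z_1,\ldots,z_{m+1}$.
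\end{cor}
\begin{proof}
The first claim follows from $(a_m)$ with $\lambda=0$. Let $f\in F[\OO^m]^G$. By Lemma \ref{sphere}, the rule
\[
\tilde f(gv,g(1))=f(v)\qquad(g\in K,\ v\in\OO^m)
\]
defines a $K$-invariant function on $\OO^m\times\OO_1$. On $\OO^m\times\Omega$ it equals $f(g_c^{-1}v)$ at the point $(v,c)$, so it is regular there. The translates of $\Omega$ cover $\OO_1$, so it is regular everywhere. Writing $z=z_{m+1}$, we thus have
\[
\tilde f\in\bigl(F[\OO^{m+1}]/(n(z)-1)\bigr)^K.
\]
It remains to show that every element of this algebra is represented by a word invariant.

Let $p$ represent such an element. Let $d$ be the degree of $p$ in $z$, and let $p_d$ be its component of degree $d$. For $g\in K$, the difference $gp-p$ is divisible by $n(z)-1$, so $gp_d-p_d$ is divisible by $n(z)$. By $(b_m)$ with $\lambda=0$ and $J=\{1,\ldots,8\}$, we have $p_d=\Phi+n(z)r$, where $\Phi$ is a word invariant and $r$ has degree $d-2$. Then
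\[
p-\Phi\equiv p-p_d+r\pmod{n(z)-1}.
\]
The right side is zero or has degree less than $d$ in $z$, and induction on $d$ finishes the proof.
\end{proof}

\begin{rem}\label{two}
We have $\bar a=t(a)-a$ and $q(w,w')=t(w\bar w')$, and the norm is multiplicative. So Corollary \ref{words} shows that, in every characteristic, $F[\OO^m]^G$ is generated by the norms $n(z_i)$ and the traces of non-associative monomials in $z_1,\ldots,z_m$. In characteristic two, separating invariants are described in \cite{lz1}, and it is noted in \cite{lz2} that a generating set was not known.
\end{rem}

\section{The second reduction}

From now on $char\,F\neq2$. Put $[x,y,z]=(x\bar y)z$. The spinor words in $z_1,\ldots,z_m$ are exactly the expressions built from these variables by this ternary product. In particular they have odd degree. We have
\begin{equation}\label{diag}
[x,x,z]=n(x)z,\qquad[x,y,y]=n(y)x,\qquad q([x,y,z],z)=q(x,y)n(z)
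\end{equation}
by \eqref{alt} and \eqref{adj}. Linearizing the first two equations gives
\begin{equation}\label{swap}
[x,y,z]+[y,x,z]=q(x,y)z,\qquad[x,y,z]+[x,z,y]=q(y,z)x.
\end{equation}
Next, $a(az)=t(a)az-n(a)z$ linearizes to $a(bz)+b(az)=t(a)bz+t(b)az-q(a,b)z$. For $a=x\bar y$ and $b=x'\overline{y'}$ this becomes
\begin{multline}\label{cliff}
[x,y,[x',y',z]]+[x',y',[x,y,z]]\\
=q(x,y)[x',y',z]+q(x',y')[x,y,z]-q([x,y,y'],x')z.
\end{multline}

Write $q(ij)=q(z_i,z_j)$, and define $Q(1234)=Q(z_1,z_2,z_3,z_4)$ by
\begin{equation}\label{Q}
Q(1234)=q([z_1,z_2,z_3],z_4)-\tfrac12\bigl(q(12)q(34)-q(13)q(24)+q(14)q(23)\bigr).
\end{equation}
By \eqref{diag}, $Q$ vanishes when two adjacent arguments are equal. So $Q$ is alternating. It is the classical Cayley form.

\begin{rem}
Over $\mathbb{Q}$, formula \eqref{Q} says that $Q$ is the complete skew symmetrization of $q([z_1,z_2,z_3],z_4)$. It is also the complete skew symmetrization of
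\[
t(M(z_1,z_2)M(z_3,z_4))=q([z_1,z_2,z_3],z_4)-\tfrac12q(12)q(34),
\]
where $M(z_1,z_2)=\frac12(z_1z_2-z_2z_1+t(z_1)z_2-t(z_2)z_1)$. Hence $Q$ is the quartic generator of \cite{schw} and \cite{zs}. (In the formula for $M$ in \cite{zs}, the factor $\frac12$ must be read as applying to all four terms, since $t(1)=2$.) Formula \eqref{Q} also makes sense in characteristic $3$.
\end{rem}

\begin{lm}\label{six}
Let $w,w'$ be spinor words in $z_1,\ldots,z_m$. If $q(w,w')$ has degree $d\geq6$, then it is a polynomial in invariants of the same form and of smaller degree.
\end{lm}
\begin{proof}
We write $\equiv$ for equality modulo such polynomials. One of the words $w,w'$ is a ternary product, so by \eqref{Q} we have $q(w,w')\equiv Q(v_1,v_2,v_3,v_4)$ for some words $v_i$. Since $d\geq6$, one of the $v_i$ is again a ternary product. As $Q$ is alternating, we can move it to the third place. Using \eqref{Q} once more, we get $q(w,w')\equiv\pm D$, where
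\[
D=q([w_1,w_2,[w_3,w_4,w_5]],w_6)
\]
for some words $w_1,\ldots,w_6$.

Fix $w_6$ and permute the other five arguments, working modulo $\equiv$. By \eqref{swap}, each of the transpositions $(12)$, $(34)$, $(45)$ changes the sign of $D$. By \eqref{cliff}, so does $\pi=(13)(24)$. These statements hold for any ordering of the five words, so $(25)=\pi(45)\pi$ changes the sign too. The transpositions $(12),(25),(45),(34)$ generate $S_5$, and therefore every permutation multiplies $D$ by its sign. But $\pi$ is even. Hence $D\equiv-D$, that is, $D\equiv0$.
\end{proof}

\begin{theorem}\label{main}
The algebra $F[\OO^m]^{Spin(7)}$ is generated by the elements
\[
q(ij),\ Q(ijkl)\quad\text{for }1\leq i,j,k,l\leq m.
\]
\end{theorem}
\begin{proof}
Since $n(w)=\frac12q(w,w)$, Corollary \ref{words} shows that the algebra is generated by the invariants $q(w,w')$. These have even degree, and by Lemma \ref{six} those of degrees $2$ and $4$ suffice. They are $q(ij)$ and $q([z_i,z_j,z_k],z_l)$. Now apply \eqref{Q}.
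\end{proof}

Put $t(ij)=t(x_ix_j)$ and $t(ijk)=t((x_ix_j)x_k)$, and let $Q'(ijkl)=Q(x_i,x_j,x_k,x_l)$. Since $\bar x_i=-x_i$, formula \eqref{Q} gives
\[
Q'(1234)=t(((x_1x_2)x_3)x_4)-\tfrac12\bigl(t(12)t(34)-t(13)t(24)+t(14)t(23)\bigr).
\]
Thus $Q'$ is the complete skew symmetrization of $t(((x_1x_2)x_3)x_4)$.

\begin{cor}\label{G2}
The algebra $F[\OO_0^m]^{G_2}$ is generated by the elements
\[
t(ij),\ t(ijk),\ Q'(ijkl)\quad\text{for }1\leq i,j,k,l\leq m.
\]
\end{cor}
\begin{proof}
These elements are $G$-invariant. Since $\OO=F1\oplus\OO_0$ as a $G$-module, every $G$-invariant on $\OO_0^m$ extends to one on $\OO^m$. By Corollary \ref{words} and Theorem \ref{main}, it is therefore a polynomial in the values of $q$ and $Q$ on $x_1,\ldots,x_m,1$. We have
\[
q(x_i,x_j)=-t(ij),\quad q(x_i,1)=0,\quad q(1,1)=2,\quad Q(x_i,x_j,x_k,1)=-t(ijk).
\]
As $Q$ is alternating, its only other non-zero values are $\pm t(ijk)$ and $Q'(ijkl)$.
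\end{proof}

Adding $t(z_1),\ldots,t(z_m)$ and putting $x_i=z_i-\frac12t(z_i)$, we obtain generators of $F[\OO^m]^{G_2}$ as well.

\begin{rem}\label{field}
Let $L$ be any infinite field with $char\,L\neq2$, and let $F$ be its algebraic closure. The groups $K$ and $G$ are connected, reductive and defined over $L$, so their $L$-points are Zariski dense (\cite{borel}, Corollary 18.3). Hence
\[
F\otimes_LL[\OO^m]^{K(L)}=F[\OO^m]^K,\qquad F\otimes_LL[\OO_0^m]^{G(L)}=F[\OO_0^m]^G.
\]
All our generators have coefficients in $\mathbb{Z}[\frac12]$. They generate an $L$-subalgebra which becomes the whole algebra of invariants after tensoring with $F$. So Theorem \ref{main} and Corollary \ref{G2} hold over $L$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bodish} E.~Bodish, \emph{Web calculus and tilting modules in type $C_2$}, arXiv:2009.13786.

\bibitem{borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

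\bibitem{elias} B.~Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem{howe} R.~Howe, \emph{The first fundamental theorem of invariant theory and spherical subgroups}, Proc. Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994, 333--346.

\bibitem{hum} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{lz1} A.~Lopatin and A.~N.~Zubkov, \emph{Separating $G_2$-invariants of several octonions}, Algebra Number Theory 18 (2024), no.~12, 2157--2177.

\bibitem{lz2} A.~Lopatin and A.~N.~Zubkov, \emph{Classification of $G_2$-orbits for pairs of octonions}, arXiv:2208.08122.

\bibitem{schw} G.~W.~Schwarz, \emph{Invariant theory of $G_2$ and $Spin_7$}, Comment. Math. Helv. 63 (1988), 624--663.

\bibitem{sesh} C.~S.~Seshadri, \emph{Geometry of $G/P$, I. Theory of standard monomials for minuscule representations}, in: C.~P.~Ramanujam, a tribute, Springer, 1978, 207--239.

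\bibitem{sv} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{west} B.~W.~Westbury, \emph{Invariant tensors for the spin representation of $\mathfrak{so}(7)$}, arXiv:math/0601209.

\bibitem{zs} A.~N.~Zubkov and I.~P.~Shestakov, \emph{Invariants of $G_2$ and $Spin(7)$ in positive characteristic}, Transform. Groups 23 (2018), no.~2, 555--588; arXiv:1512.06354.

\end{thebibliography}

\end{document}
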